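# Category $\mathcal O$ inside the representations of the affine braid group

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper shows that the category $\mathcal O$ of a quantum group of any Lie type can be recovered, with its morphisms and extensions, from finite dimensional representations of the affine braid group of type A. We use the functors of Orellana and Ram [OR]. The starting point is that these functors improve as the number of strands grows. A long bundle of strands acts like an element of the maximal torus, and this element together with one $R$-matrix determines the Chevalley generators and their relations. For every semisimple Lie algebra we obtain the following.

- (a) A choice of functor that sends the simple modules of a block to simple, pairwise nonisomorphic modules for the affine braid group.
- (b) A Schur–Weyl duality: the affine braid group generates all natural endomorphisms of this functor.
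- (c) An equivalence between the block and a Serre subcategory of a category of braid group modules which is defined without reference to Lie theory.

Let $U=U_q\mathfrak g$ be the quantum group of a complex semisimple Lie algebra $\mathfrak g$, where $q$ is not a root of unity. Let $V=L(\nu)$ be a finite dimensional simple $U$-module. For $M\in\mathcal O$ the affine braid group $\tilde{\mathcal B}_k$ acts on
$$F_\lambda(M)=\{\text{singular vectors of weight }\lambda\text{ in }M\otimes V^{\otimes k}\}.$$
The group $\tilde{\mathcal B}_k$ is generated by the ordinary braid group $\mathcal B_k$ and the braid $X^{\varepsilon_k}$, in which the last strand circles the pole and all the other strands. Let $\mathcal C_k$ be the category of finite dimensional $\tilde{\mathcal B}_k$-modules such that

1. the restriction to $\mathcal B_k$ is semisimple, and
2. $X^{\varepsilon_k}$ is diagonalizable.

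Call $\nu$ *separated* if its inner products $\langle\nu,\alpha_1\rangle,\dots,\langle\nu,\alpha_n\rangle$ with the simple roots are positive and pairwise distinct. Every $\mathfrak g$ has separated weights.

**Theorem 1.1.** *Let $\nu$ be separated and let $\mathcal O_\chi$ be a block of $\mathcal O$. Choose a weight $\gamma$ with $\gamma\le\mu$ for all simple modules $L(\mu)$ in $\mathcal O_\chi$. For all sufficiently large $k$ and $\lambda=k\nu+\gamma$, the functor*
$$F_\lambda\colon\mathcal O_\chi\longrightarrow\mathcal C_k$$
*is exact and fully faithful. Its essential image is closed under submodules, quotients and extensions in $\mathcal C_k$.*

The block may be singular or nonintegral, and one module $V$ serves for all blocks. The theorem follows from Theorem 5.4, which treats truncations of $\mathcal O$ containing many blocks. For that statement the hypothesis on $\nu$ cannot be weakened (Proposition 6.2).

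For $\mathfrak g$ of type A and $V$ the vector representation, the functors are due to Arakawa and Suzuki [AS], [Su], who showed that simple modules go to simple modules or zero. Fujita [Fu, Theorem 5.18] proved that they embed blocks of the deformed category $\mathcal O$ fully faithfully into modules over a completed degenerate affine Hecke algebra. Related dualities with cyclotomic Hecke and Brauer algebras are given in [BK] and [RS]. These results use diagram algebras which are special to the classical types.

Orellana and Ram defined the functors in all types. They showed that $\mathcal M^{\lambda/\mu}=F_\lambda(M(\mu))$ is filtered by the modules $\mathcal L^{\lambda/\mu'}=F_\lambda(L(\mu'))$ with Kazhdan–Lusztig multiplicities [OR, Prop. 4.12]. These are composition multiplicities when the $\mathcal L^{\lambda/\mu'}$ are simple and distinct. However, simplicity for *all* $k$ and $\lambda$ forces the weight spaces of $V$ to be one dimensional [OR, proof of Prop. 4.8], and this rules out every nontrivial $V$ in types $F_4$ and $E_8$. Irreducibility for the ordinary braid group was proved for strongly multiplicity free modules by Lehrer and Zhang [LZ], and for generic Verma modules of $\mathfrak{sl}_2$ by Jackson and Kerler [JK]. A different topological description of quantum group modules, by compatible systems of perverse sheaves, is given in [BFS].

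Two known ideas enter the proof. One is the fusion operator and its limit at infinity, as in Etingof and Varchenko [EV]. The other is to read off generators of a quantum group from the matrix entries of a braiding, as in [FRT] and, for the reflection equation, [DKM].

We do not give an explicit bound for $k$. Separated weights are regular, so in rank at least two the fundamental representations are not covered. We make no claim about extensions which do not split over $\mathcal B_k$.

## 2. Preliminaries on quantum groups

Normalize the inner product on $\mathfrak h^*$ so that short roots have square length $2$. Let $Q$ be the root lattice and $Q^+=\sum\mathbb Z_{\ge0}\alpha_i$. Write $\gamma\le\mu$ if $\mu-\gamma\in Q^+$, and write $\operatorname{ht}$ for height. Fix $q=e^{h/2}$, not a root of unity, and put $q^x=e^{hx/2}$ for $x\in\mathbb C$.

We follow the conventions of [Ja]. The algebra $U$ has generators $E_i,F_i,K_i^{\pm1}$. The $E_i$ and the $F_i$ satisfy the quantum Serre relations, and
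$$[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{c_i},\qquad c_i=q^{\langle\alpha_i,\alpha_i\rangle/2}-q^{-\langle\alpha_i,\alpha_i\rangle/2}.$$
The coproduct and the antipode satisfy
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad S(E_i)=-K_i^{-1}E_i.\tag{2.1}$$
Modules are graded by $\mathfrak h^*$, and $K_i$ acts on any space of weight $\eta$ by $q^{\langle\eta,\alpha_i\rangle}$. A vector is *singular* if all $E_i$ kill it. We write $Y^{\rm sing}_\eta$ for the singular vectors of weight $\eta$ in $Y$, and $Y_{\ge\eta}$ for the sum of the weight spaces with weights $\ge\eta$.

The category $\mathcal O$ consists of the finitely generated modules on which $U^+$ acts locally finitely. It is the direct sum of its blocks. Each block has finitely many simple modules, and their weights lie in one coset of $Q$.

### *The braiding and the Casimir operator*

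If $M,N\in\mathcal O$ and one of them is finite dimensional, the braiding is the isomorphism
$$\check R=\Pi\circ\Theta\colon M\otimes N\to N\otimes M,\qquad \Pi(m\otimes n)=q^{\langle\operatorname{wt}m,\operatorname{wt}n\rangle}\,n\otimes m.\tag{2.2}$$
Here $\Theta=\sum_{\delta\in Q^+}\Theta_\delta$, with $\Theta_\delta\in U^-_{-\delta}\otimes U^+_\delta$, $\Theta_0=1$ and $\Theta_{\alpha_i}=c_iF_i\otimes E_i$. This is the inverse of the braiding in [Ja, Ch. 7]. There is a natural automorphism $C_M$ of each $M\in\mathcal O$ such that
$$\check R_{NM}\check R_{MN}=C_{M\otimes N}(C_M\otimes C_N)^{-1},\tag{2.3}$$
and $C_M$ multiplies a singular vector of weight $\mu$ by $q^{c(\mu)}$, where $c(\mu)=\langle\mu,\mu+2\rho\rangle$. It is the inverse of the operator in [OR, (2.11), (2.13)].

In Sections 2–5, $\nu$ is a separated dominant integral weight and $V=L(\nu)$. The *level* of $\beta\in Q$ is the integer $\ell(\beta)=\langle\nu,\beta\rangle$. Put $\ell_i=\ell(\alpha_i)$ and $a_i=q^{\ell_i}-q^{-\ell_i}\neq0$. For $\beta\in Q^+$ we have $\operatorname{ht}\beta\le\ell(\beta)$.

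Let $v_0$ be a highest weight vector of $V$ and let $v_i=F_iv_0$. Each of $v_0,\dots,v_n$ spans a weight space of $V$. Let $v_0^*,\dots,v_n^*$ be the corresponding coordinate functions. On any graded space let $D$ be the operator which is $q^{\langle\nu,\eta\rangle}$ in weight $\eta$. For $x\in V$ and $y$ in any module, (2.2) gives
$$\begin{aligned}
\check R(y\otimes v_0)&=v_0\otimes Dy,\\
\check R(y\otimes v_i)&=v_i\otimes DK_i^{-1}y+a_i\,v_0\otimes DF_iy,\\
(1\otimes v_0^*)\check R(x\otimes y)&=v_0^*(x)\,Dy,\\
(1\otimes v_i^*)\check R(x\otimes y)&=v_i^*(x)\,DK_i^{-1}y+c_i\,v_0^*(x)\,DK_i^{-1}E_iy.
\end{aligned}\tag{2.4}$$

The anti-involution of $U$ given by $E_i\mapsto F_iK_i$, $F_i\mapsto K_i^{-1}E_i$, $K_i\mapsto K_i$ commutes with $\Delta$. It defines a duality $M\mapsto M^\vee$ on $\mathcal O$ and a nondegenerate symmetric contravariant form on $V$ with $(v_0,v_0)=1$. The product form on $V^{\otimes k}$ is contravariant, and
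$$\check R_{VV}\text{ is self-adjoint.}\tag{2.5}$$
Indeed, its adjoint is a module map which, by the first and third formulas of (2.4), agrees with $\check R_{VV}$ on the generating subspace $V\otimes v_0$.

### *Truncations of the category $\mathcal O$*

Fix $\gamma\in\mathfrak h^*$ and an integer $d\ge0$. Define the finite sets
$$Q_d=\{\beta\in Q^+\mid\ell(\beta)\le d\}\qquad\text{and}\qquad\Gamma=\gamma+Q_d.$$
Let $\mathcal O_d$ be the category of $M\in\mathcal O$ whose weights $\eta$ satisfy $\eta-\gamma\in Q$ and $\ell(\eta-\gamma)\le d$. For $M\in\mathcal O_d$ put
$$\tau M=M_{\ge\gamma}=\bigoplus_{\eta\in\Gamma}M_\eta .$$

For $\eta\in\Gamma$ the functor $M\mapsto M_\eta$ on $\mathcal O_d$ is represented by a projective module $P_\eta$. It is induced from the quotient of $U^+$ by the spaces $U^+_\delta$ with $\eta+\delta\notin\Gamma$, with $1$ placed in weight $\eta$. It has a filtration by Verma modules $M(\mu)$ with $\mu\in\Gamma$.

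Let $P=\bigoplus_{\eta\in\Gamma}P_\eta$ and $A=\operatorname{End}(P)^{\rm op}$. Then $A$ is the finite dimensional algebra of natural endomorphisms of $\tau$. It contains the projections $1_\eta$ onto the weight spaces. The functor $\tau=\operatorname{Hom}(P,\cdot)$ identifies the category $A$-mod of finite dimensional $A$-modules with the quotient of $\mathcal O_d$ by the modules with $\tau M=0$. The simple $A$-modules are the $\tau L(\mu)$, $\mu\in\Gamma$.

We regard a $\Gamma$-graded space as graded by $\gamma+Q^+$, with zero components outside $\Gamma$.

**Lemma 2.6.** *An $A$-module is the same as a $\Gamma$-graded space $W$ with operators*
$$e_i\colon W_\eta\to W_{\eta+\alpha_i}\quad(\eta\ge\gamma),\qquad f_i\colon W_\eta\to W_{\eta-\alpha_i}\quad(\eta\ge\gamma+\alpha_i),$$
*which satisfy the commutator and Serre relations of $U$ wherever all terms are defined.*

*Proof.* The space $1_{\eta'}A1_\eta=(P_\eta)_{\eta'}$ has a basis of products $u^-u^+1_\eta$. Here $u^+$ and $u^-$ run over monomial bases of $U^+_{\zeta-\eta}$ and $U^-_{\eta'-\zeta}$, for $\zeta\in\Gamma$. These products pass only through weights in $\Gamma$, so the algebra with the stated presentation maps onto $A$. Its relations allow every $f_j$ to be moved to the left of every $e_i$, and so it is spanned by the same products. ∎

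**Lemma 2.7.** *For $\mu,\mu'\in\Gamma$, $\ \operatorname{Ext}^1_A(\tau M(\mu),\tau M(\mu')^\vee)=0$.*

*Proof.* The module $\tau M(\mu)$ is the universal $A$-module generated by a singular vector of weight $\mu$. If $\mu\not<\mu'$, every vector of weight $\mu$ in an extension is singular, so the extension splits. If $\mu<\mu'$, apply the duality. ∎

### *Singular vectors and fusion operators*

From now on $z=q^k$. The phrase "for large $k$" means for all but finitely many $k$. It will be invoked only finitely many times for given $\mathfrak g,q,\nu,\gamma,d$. Since the numbers $q^k$ are distinct, we have the following principle.

> **(2.8)** If a matrix has entries which are rational functions of $z$, regular at $z=\infty$, then for large $k$ its rank at $z=q^k$ is at least its rank at $z=\infty$.

Let $\Lambda=k\nu+\Lambda_0$, where $\Lambda_0$ is a fixed integral weight. Let $v_\Lambda$ be the highest weight vector of $L(\Lambda)$ and let $v_\Lambda^*$ be its coordinate function.

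**Lemma 2.9.** *For large $k$ the following holds. If $Y$ is a module with $Y_{\zeta+\delta}=0$ for all $\delta\in Q^+\setminus Q_d$, then*
$$1\otimes v_\Lambda^*\colon (Y\otimes L(\Lambda))^{\rm sing}_{\zeta+\Lambda}\longrightarrow Y_\zeta$$
*is an isomorphism.*

*Proof.* By (2.1), a vector $s$ is singular if and only if $(1\otimes E_i)s=(S(E_i)\otimes1)s$ for all $i$. The functions $v_\Lambda^*u$, $u\in U^+$, separate the vectors of $L(\Lambda)$. So $s$ is singular with $(1\otimes v_\Lambda^*)s=y$ if and only if
$$(1\otimes v_\Lambda^*u)s=S(u)y\qquad\text{for all }u\in U^+.\tag{2.10}$$
In particular the map is injective, with no hypothesis on $Y$.

For $\delta\in Q_d$ choose monomial bases $\{u_a^+\}$ of $U^+_\delta$ and $\{u_b^-\}$ of $U^-_{-\delta}$. Define a matrix $B_\delta(\Lambda)$ by $u_a^+u_b^-v_\Lambda=B_\delta(\Lambda)_{ab}v_\Lambda$. For $u\in U^-$ we have
$$[E_i,u]=c_i^{-1}\big(K_ir_i(u)-r_i'(u)K_i^{-1}\big),$$
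where $r_i,r_i'$ are the skew derivations of $U^-$ [Ja, 6.17]. Thus $B_\delta(\Lambda)$ is a Laurent polynomial in $z$ of degree at most $\ell(\delta)$. Its coefficient of $z^{\ell(\delta)}$ is obtained by keeping only the terms with $r_i$. Up to nonzero row factors, this coefficient is a matrix of the standard pairing of $U^-_{-\delta}$ with $U^+_\delta$. That pairing is nondegenerate since $q$ is not a root of unity [Ja, 8.30].

Hence $B_\delta(\Lambda)$ is invertible for large $k$, and $B_\delta(\Lambda)^{-1}=O(z^{-\ell(\delta)})$ at $z=\infty$. The solution of (2.10) is
$$s_\Lambda(y)=\sum_{\delta\in Q_d}\sum_{a,b}(B_\delta(\Lambda)^{-1})_{ba}\,S(u_a^+)y\otimes u_b^-v_\Lambda.\qquad∎$$

Let $Z$ be a fixed finite dimensional module, and suppose $(Y\otimes Z)_{\zeta+\delta}=0$ for $\delta\in Q^+\setminus Q_d$. For nonzero $y\in Y_{\zeta-\epsilon}$ and $x\in Z_\epsilon$, let $\iota_x\colon L(\Lambda+\epsilon)\to Z\otimes L(\Lambda)$ be the embedding defined by $s_\Lambda(x)$. The *fusion operator* $J=J_{Y,Z}(\Lambda)$ on $(Y\otimes Z)_\zeta$ is defined by
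$$(1\otimes\iota_x)\,s_{\Lambda+\epsilon}(y)=s_\Lambda\big(J(y\otimes x)\big).\tag{2.11}$$

**Lemma 2.12.** *The operator $J$ is invertible and is a rational function of $z$, with value $1$ at $z=\infty$.*

*Proof.* By (2.1), $(1\otimes v_\Lambda^*)\Delta(u)=q^{-\langle\Lambda,\delta\rangle}u\otimes v^*_\Lambda$ for $u\in U^-_{-\delta}$. Therefore
$$J(y\otimes x)=\sum_{\delta\in Q_d}q^{-\langle\Lambda,\delta\rangle}\sum_{a,b}(B_\delta(\Lambda+\epsilon)^{-1})_{ba}\,S(u_a^+)y\otimes u_b^-x .$$
The term with $\delta=0$ is $y\otimes x$. Each other term lowers the weight in $Z$ and is $O(z^{-2\ell(\delta)})$. ∎

## 3. Schur–Weyl duality for the functors $F_\lambda$

The group $\tilde{\mathcal B}_k$ is generated by the Artin generators $T_1,\dots,T_{k-1}$ of $\mathcal B_k$ and an element $X^{\varepsilon_1}$, with the additional relations
$$X^{\varepsilon_1}T_1X^{\varepsilon_1}T_1=T_1X^{\varepsilon_1}T_1X^{\varepsilon_1},\qquad X^{\varepsilon_1}T_i=T_iX^{\varepsilon_1}\quad(i\ge2).\tag{3.1}$$
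On $M\otimes V^{\otimes k}$, $T_i$ acts by the braiding $\check R_i$ of the $i$th and $(i+1)$st copies of $V$. The element $X^{\varepsilon_1}$ acts by $X=\check R_{VM}\check R_{MV}$ on the first two factors [OR, Prop. 3.5]. The element $X^{\varepsilon_k}=T_{k-1}\cdots T_1X^{\varepsilon_1}T_1\cdots T_{k-1}$ acts by the double braiding of $M\otimes V^{\otimes(k-1)}$ with $V$.

Put $\lambda=k\nu+\gamma$ and $F=F_\lambda$. For $\beta\in Q^+$ write
$$V^m_\beta=(V^{\otimes m})_{m\nu-\beta}\qquad\text{and}\qquad N^m_\beta=(V^{\otimes m})^{\rm sing}_{m\nu-\beta},$$
so that $V^{\otimes m}=\bigoplus_\beta L(m\nu-\beta)\otimes N^m_\beta$. Fix $j\ge0$ and apply this decomposition to the last $k-j$ strands. For large $k$, Lemma 2.9 gives an isomorphism
$$F(M)\cong\bigoplus_{\beta\in Q_d}(M\otimes V^{\otimes j})_{\gamma+j\nu+\beta}\otimes N^{k-j}_\beta,\tag{3.2}$$
natural in $M\in\mathcal O_d$. The group $\tilde{\mathcal B}_j$ acts on the first factors, and braids on the last $k-j$ strands act on the second factors.

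For $j=0$ this says $F(M)\cong\bigoplus_\beta M_{\gamma+\beta}\otimes N^k_\beta$. So $F$ is exact on $\mathcal O_d$. Braids act by natural endomorphisms of $F$, and so they define a homomorphism
$$\Phi\colon\mathbb C\tilde{\mathcal B}_k\longrightarrow\mathcal E=\bigoplus_{\beta,\beta'\in Q_d}1_{\gamma+\beta'}A1_{\gamma+\beta}\otimes\operatorname{Hom}_{\mathbb C}(N^k_\beta,N^k_{\beta'}).\tag{3.3}$$
Thus $F$ factors through $\tau$. We also write $F$ for the resulting functor $W\mapsto\bigoplus_\beta W_{\gamma+\beta}\otimes N^k_\beta$ on $A$-mod.

### *Level projections*

**Lemma 3.4.** *Let $0\le a\le d$. For large $m$, the projection of $V^{\otimes m}$ onto the sum of its isotypic components of highest weight $m\nu-\beta$ with $\ell(\beta)=a$ is a polynomial in the full twist of $\mathcal B_m$.*

*Proof.* By (2.3) the full twist acts on the component indexed by $\beta$ as $q^{c(m\nu-\beta)-mc(\nu)}$. If $m\nu-\beta$ is dominant then
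$$c(m\nu)-c(m\nu-\beta)=2m\ell(\beta)+\langle\beta,2\rho-\beta\rangle=\langle\beta,\,m\nu+(m\nu-\beta)+2\rho\rangle\ge m\ell(\beta).$$
Suppose $\beta\in Q_d$ and $\beta'$ give the same eigenvalue. The inequality gives $\ell(\beta')\le2d+1$ for large $m$, so $\beta'$ lies in a fixed finite set. The first equality then gives $\ell(\beta')=\ell(\beta)$ for large $m$. ∎

Put $r=d+1$. Say that a vector of weight $\nu-\delta$ in $V$ has level $\ell(\delta)$ and height $\operatorname{ht}\delta$. Then $V^{\otimes r}$ is graded by sequences of $r$ levels.

**Lemma 3.5.** *The operators $\check R_1,\dots,\check R_{r-1}$ and the projections for the grading by level sequences generate the algebra $\prod_{\beta\in Q_d}\operatorname{End}(V^r_\beta)$.*

*Proof.* Call a tensor product of vectors from $\{v_0,v_1,\dots,v_n\}$ *reduced*. A reduced tensor in $V^r_\beta$ has $\operatorname{ht}\beta$ nonzero levels. It spans its graded component of $V^r_\beta$. Indeed, with that many nonzero levels each of the corresponding factors has height one, and then its level determines it because $\nu$ is separated.

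Let $Y\ne0$ be an invariant subspace of $V^r_\beta$. Choose a nonzero homogeneous $y\in Y$ with as many nonzero levels as possible. Suppose that, in some tensor factor, $y$ has a component of height at least two. Then $y$ has fewer than $r$ nonzero levels, so it has a factor $v_0$. By the first formula of (2.4), the operators $\check R_j^{\pm1}$ move a factor $v_0$ to any position and only rescale $y$. So we may assume that $v_0$ stands immediately to the left of the factor in question.

Apply $\check R$ to these two factors. By the last formula of (2.4), the coefficient of $v_i$ in the right position is obtained by applying $c_iDK_i^{-1}E_i$ to the factor in question. Since $V$ is simple, for some $i$ the result has a nonzero component of positive height. Projecting gives a nonzero homogeneous vector of $Y$ with one more nonzero level. This is a contradiction, so $y$ is a multiple of a reduced tensor.

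The component of $\check R(v_i\otimes v_j)$ with levels $(\ell_j,\ell_i)$ is a nonzero multiple of $v_j\otimes v_i$. Hence $Y$ contains every reduced tensor in $V^r_\beta$. By (2.5), $Y^\perp$ is also invariant. Reduced tensors are not isotropic, so $Y^\perp=0$. Thus $V^r_\beta$ is simple.

If $V^r_\beta\cong V^r_{\beta'}$, they have the same level sequences. A level sequence with the largest number of nonzero entries determines $\beta$, so $\beta=\beta'$. The density theorem finishes the proof. ∎

Let $\Lambda=(k-r)\nu$. Using Lemma 3.4, choose elements of $\mathbb C\mathcal B_k$ as follows.

- The element $p$ acts as the projection of the last $k-r$ factors onto $L(\Lambda)$.
- For $1\le j\le r$ and $0\le a\le d$, the element $p_{j,a}$ acts as the level $a$ projection on the last $k-r+j$ factors.

The elements $p_{j,a}$, $T_1,\dots,T_{r-1}$ and $X^{\varepsilon_1}$ commute with $p$. Lemma 2.9 gives
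$$pN^k_\beta\cong V^r_\beta\qquad\text{and}\qquad pF(M)\cong(M\otimes V^{\otimes r})_{\gamma+r\nu}=\bigoplus_{\beta\in Q_d}M_{\gamma+\beta}\otimes V^r_\beta.\tag{3.6}$$
Under these identifications $T_i$ acts by $\check R_i$, and on $pF(M)$ the element $X^{\varepsilon_1}$ acts by $X\otimes1$. By (2.11), $p_{j,a}$ acts by
$$J(1\otimes\pi_{j,a})J^{-1}.\tag{3.7}$$
Here $J$ is the fusion operator with $Z=V^{\otimes j}$, and $\pi_{j,a}$ is the projection of $V^{\otimes j}$ onto total level $a$. By Lemma 2.12 the value of (3.7) at $z=\infty$ is $1\otimes\pi_{j,a}$. Products of these limiting operators give all the projections in Lemma 3.5.

### *Irreducibility*

**Proposition 3.8.** *For large $k$ the $\mathcal B_k$-modules $N^k_\beta$, $\beta\in Q_d$, are nonzero, simple and pairwise nonisomorphic.*

*Proof.* By Lemma 3.5, finitely many words in the $\check R_i$ and the operators (3.7) span $\prod_\beta\operatorname{End}(V^r_\beta)$ at $z=\infty$. By (2.8) they span it for large $k$. So the spaces $pN^k_\beta$ are nonzero, simple and pairwise nonisomorphic under the action of the $T_i$ with $i<r$ and the $p_{j,a}$.

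Let $Y\neq0$ be a $\mathcal B_k$-submodule of $N^k_\beta$. We claim that $pY\ne0$. Let $\kappa_m\colon V^{\otimes k}\to V^{\otimes m}$ be the contraction of the last $k-m$ factors with $v_0^*$, and let $m$ be minimal with $\kappa_mY\ne0$. If $m>0$, then $\kappa_mY$ is a $\mathcal B_m$-module killed by contraction with $v_0^*$ in the last position. The third formula of (2.4) shows inductively that it is killed by contraction with $v_0^*$ in every position. So all $m$ factors have positive height. In all cases $m\le\operatorname{ht}\beta<r$, and hence $\kappa_rY\neq0$. Since $\kappa_r=\kappa_rp$, the claim follows.

Therefore every nonzero submodule contains $pN^k_\beta$. The contravariant form is nondegenerate on $N^k_\beta$, and also on $pN^k_\beta$ because $p$ is self-adjoint. By (2.5), $Y^\perp$ is a submodule. It does not contain $pN^k_\beta$, so it is zero. Thus $N_\beta^k$ is simple. An isomorphism $N^k_\beta\cong N^k_{\beta'}$ restricts to an isomorphism $pN^k_\beta\cong pN^k_{\beta'}$, which forces $\beta=\beta'$. ∎

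For an operator $X$ on $M\otimes V$ and $0\le a,b\le n$, define its matrix entries by $X_{ab}(m)=(1\otimes v_a^*)X(m\otimes v_b)$. For $X=\check R_{VM}\check R_{MV}$, formulas (2.4) give
$$X_{00}=D^2,\qquad X_{i0}=c_iq^{-\ell_i}D^2K_i^{-1}E_i,\qquad X_{0i}=a_iD^2F_i.\tag{3.9}$$

**Theorem 3.10.** *For large $k$ the homomorphism $\Phi\colon\mathbb C\tilde{\mathcal B}_k\to\mathcal E$ is surjective. Consequently $F$ is a fully faithful functor from $A$-mod to $\tilde{\mathcal B}_k$-modules, and every submodule of $F(W)$ is $F(W')$ for a submodule $W'$ of $W$.*

*Proof.* By (3.6), the algebra $p\mathcal Ep$ of natural endomorphisms of $pF$ is identified with
$$\mathcal A=\bigoplus_{\beta,\beta'\in Q_d}1_{\gamma+\beta'}A1_{\gamma+\beta}\otimes\operatorname{Hom}_{\mathbb C}(V^r_\beta,V^r_{\beta'}).$$
This finite dimensional algebra does not depend on $k$. It contains $X\otimes1$ and the $\check R_i$. By the formula in the proof of Lemma 2.12, the operators (3.7) are $\mathcal A$-valued rational functions of $z$.

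Consider the subalgebra generated by all these elements at $z=\infty$. By Lemma 3.5 it contains $1_{\gamma+\beta}\otimes\operatorname{End}(V^r_\beta)$ for each $\beta$. So it contains each matrix entry of $X\otimes1$ tensored with an arbitrary matrix unit between the relevant spaces.

Suppose $\beta,\beta+\alpha_i\in Q_d$, and choose $0\neq u\in V^{r-1}_\beta$. By (3.9), the entries between $v_0\otimes u$ and $v_i\otimes u$ are nonzero multiples of $e_i1_{\gamma+\beta}$ and $f_i1_{\gamma+\beta+\alpha_i}$. These elements and the $1_\eta$ generate $A$ by Lemma 2.6. So the subalgebra is $\mathcal A$, and by (2.8) the same elements generate $\mathcal A$ for large $k$.

Thus the image of $\Phi$ contains $p\mathcal Ep$. By Proposition 3.8 it also contains each $1_{\gamma+\beta}\otimes\operatorname{End}(N^k_\beta)$. Since $pN_\beta^k\ne0$, the image is $\mathcal E$. The remaining statements hold because $F$ is a Morita equivalence from $A$-mod to $\mathcal E$-mod. ∎

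## 4. The reflection equation

We now read (3.9) as a definition of $E_i$ and $F_i$, and derive the relations of $U$ from the first relation in (3.1).

Let $W$ be a finite dimensional $\Gamma$-graded vector space. Let $X$ be a weight preserving operator on $(W\otimes V)_{\ge\gamma+\nu}$ such that
$$(X\otimes1)(1\otimes\check R)(X\otimes1)(1\otimes\check R)=(1\otimes\check R)(X\otimes1)(1\otimes\check R)(X\otimes1)\tag{4.1}$$
on $(W\otimes V\otimes V)_{\ge\gamma+2\nu}$. Assume that the only eigenvalue of $X_{00}$ on $W_\eta$ is $q^{2\langle\nu,\eta\rangle}$. Define $e_i$ on $W$ and $f_i$ on $W_{\ge\gamma+\alpha_i}$ by
$$X_{i0}=c_iq^{-\ell_i}X_{00}K_i^{-1}e_i,\qquad X_{0i}=a_iX_{00}f_i.\tag{4.2}$$
Set $\alpha_0=0$, and define operators $n_i$ on $W_{\ge\gamma+\alpha_i}$ by
$$n_0=D^{-2}X_{00}-1,\qquad n_i=K_i\Big([e_i,f_i]-\frac{K_i-K_i^{-1}}{c_i}\Big)\quad(1\le i\le n).$$

**Proposition 4.3.** *With each relation understood on the weight spaces where it is defined:*

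- (a) *$X$ is determined by $X_{00}$, the $e_i$ and the $f_i$.*
- (b) *The $e_i$ and the $f_i$ satisfy the Serre relations, and $[e_i,f_j]=0$ for $i\ne j$.*
- (c) *For $0\le i\le n$, the operator $n_i$ commutes with all $e_j$ and $f_j$ on $W_{\ge\gamma+\alpha_i}$.*

*Proof.* Equation (4.1) says that $Y=(1\otimes\check R)(X\otimes1)(1\otimes\check R)$ commutes with $X\otimes1$. So the matrix entries of $Y$ with respect to the last factor commute with $X$. Put
$$\tilde e_i=e_i\otimes1+K_i\otimes E_i,\qquad\tilde f_i=f_i\otimes K_i^{-1}+1\otimes F_i.$$
From (2.4) and (4.2),
$$\begin{aligned}
Y_{00}&=X_{00}\otimes D^2,\\
Y_{i0}&=X_{i0}\otimes D^2K_i^{-1}+c_iq^{-\ell_i}X_{00}\otimes D^2K_i^{-1}E_i=c_iq^{-\ell_i}\,Y_{00}\,(K_i\otimes K_i)^{-1}\tilde e_i,\\
Y_{0i}&=X_{0i}\otimes D^2K_i^{-1}+a_iX_{00}\otimes D^2F_i=a_i\,Y_{00}\,\tilde f_i.
\end{aligned}$$
The operator $Y_{00}$ is invertible, and $X$ commutes with $D\otimes D$ and $K_i\otimes K_i$. Hence
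$$X\text{ commutes with }n_0\otimes1,\text{ with the }\tilde e_i\text{ and with the }\tilde f_i,\tag{4.4}$$
whenever the source and target have weights $\ge\gamma+\nu$.

(a) Let $\Xi$ be the difference of two solutions with the same $X_{00},e_i,f_i$. Then $\Xi_{00}=0$, and $\Xi$ commutes with the $\tilde e_i$ and $\tilde f_i$.

We first show that $\Xi(w\otimes v_0)=0$, by descending induction on the weight of $w$. By induction $\tilde e_i\Xi(w\otimes v_0)=\Xi(e_iw\otimes v_0)=0$. In a nonzero vector killed by all $\tilde e_i$, the component of least height in $V$ is killed by all $1\otimes E_i$, so it lies in $W\otimes v_0$. Since $\Xi_{00}=0$, it follows that $\Xi(w\otimes v_0)=0$.

The identity $w\otimes F_iy=\tilde f_i(w\otimes y)-f_iw\otimes K_i^{-1}y$ now gives $\Xi=0$, by induction on the height of $y$.

(b) We use the following observation. Let $g$ be an operator of weight $\delta$ on $W$, and let $K$ be a monomial in the $K_i^{\pm1}$. If $g\otimes K$ commutes with $X$, then taking $00$ entries shows that $g$ commutes with $X_{00}$. If also $\ell(\delta)\neq0$, the eigenvalues of $X_{00}$ on $W_\eta$ and $W_{\eta+\delta}$ are different, and so $g=0$.

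A Serre element is skew primitive already before the Serre relations are imposed [Ja, 4.10], and it acts by zero on $V$. So its value on the $\tilde e_i$, or on the $\tilde f_i$, has the form $g\otimes K$, where $g$ is its value on the $e_i$, or on the $f_i$. Its weight has nonzero level. By (4.4) and the observation, $g=0$.

Next, on weights $\ge\gamma+\nu+\alpha_j$, direct expansion gives
$$[\tilde e_i,\tilde f_j]-\delta_{ij}\frac{K_i\otimes K_i-K_i^{-1}\otimes K_i^{-1}}{c_i}=\Big([e_i,f_j]-\delta_{ij}\frac{K_i-K_i^{-1}}{c_i}\Big)\otimes K_j^{-1}.\tag{4.5}$$
This operator commutes with $X$. If $i\ne j$, its weight has level $\ell_i-\ell_j\ne0$, because $\nu$ is separated. So $[e_i,f_j]=0$.

(c) Multiply (4.5) for $i=j$ by $K_i\otimes K_i$. This shows that $n_i\otimes1$ commutes with $X$ on weights $\ge\gamma+\nu+\alpha_i$. For $i=0$ the same holds by (4.4). Now take the entries $00$, $j0$ and $0j$, and use (4.2). ∎

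## 5. Extensions

**Lemma 5.1.** *For large $k$, $F(M)\in\mathcal C_k$ for every $M\in\mathcal O_d$.*

*Proof.* Semisimplicity over $\mathcal B_k$ follows from (3.2) and Proposition 3.8.

Let $Y=M\otimes V^{\otimes(k-1)}$. For $0\le a\le d+1$, let $Y^{(a)}$ be the submodule generated by the spaces $Y_{\lambda-\nu+\delta}$ with $\delta\in Q_d$ and $\ell(\delta)\ge a$. Then $F(M)\subseteq Y^{(0)}\otimes V$, and by (2.3) the element $X^{\varepsilon_k}$ acts on $F(M)$ as $q^{c(\lambda)-c(\nu)}C_Y^{-1}\otimes1$.

The quotient $Y^{(a)}/Y^{(a+1)}$ is generated by singular vectors. So $C_Y$ is diagonalizable on it, with eigenvalues among the $q^{c(\lambda-\nu+\delta)}$ for $\delta\in Q_d$ of level $a$. Each of these is $q^{c(\lambda-\nu)}z^{2a}$ times a nonzero constant independent of $k$. For large $k$ the eigenvalues belonging to different $a$ are distinct. Hence $C_Y$ is diagonalizable on $Y^{(0)}$. ∎

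Let $\operatorname{Ext}^1_{\rm sp}$ denote the space of classes of extensions of $\tilde{\mathcal B}_k$-modules which split over $\mathcal B_k$. For $M,M'\in\mathcal O_d$ and $0\le i\le n$, let $H_i(M,M')$ be the space of graded maps $M_{\ge\gamma+\alpha_i}\to M'_{\ge\gamma+\alpha_i}$ which commute with the $E_j$ and $F_j$ within this range of weights. Thus $H_0(M,M')=\operatorname{Hom}_A(\tau M,\tau M')$.

**Proposition 5.2.** *Fix $M,M'\in\mathcal O_d$. For large $k$,*
$$\dim\operatorname{Ext}^1_{\rm sp}(F(M),F(M'))\le\dim\operatorname{Ext}^1_A(\tau M,\tau M')+\sum_{i=0}^n\dim H_i(M,M').$$

*Proof.* An extension with a chosen $\mathcal B_k$-splitting is given by the off-diagonal block $\psi\colon F(M)\to F(M')$ of $X^{\varepsilon_1}$. Let $Z_k$ be the vector space of those $\psi$ for which (3.1) holds. Put
$$b=\sum_{\eta\in\Gamma}\dim\operatorname{Hom}_{\mathbb C}(M_\eta,M'_\eta)-\dim H_0(M,M').$$
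By Proposition 3.8 the sum is $\dim\operatorname{Hom}_{\mathcal B_k}(F(M),F(M'))$. By Theorem 3.10 the subtracted term is $\dim\operatorname{Hom}_{\tilde{\mathcal B}_k}(F(M),F(M'))$. So the coboundaries in $Z_k$ have dimension $b$, and $\dim\operatorname{Ext}^1_{\rm sp}=\dim Z_k-b$.

A map $\psi\in Z_k$ commutes with $T_2,\dots,T_{k-1}$. Apply (3.2) with $j=1$, Proposition 3.8 and Schur's lemma. They show that $\psi=x\otimes1$ for a unique graded map
$$x\colon(M\otimes V)_{\ge\gamma+\nu}\to(M'\otimes V)_{\ge\gamma+\nu}.$$

Now use (3.2) with $j=2$. On the summand indexed by $\beta$, put $\Lambda=(k-2)\nu-\beta$. For $u\in N^{k-2}_\beta$ and a weight vector $y'\in V$, the map $\iota_{y'}$ and the embedding defined by $u$ compose to give a singular vector $u'\in V^{\otimes(k-1)}$. By (2.11), the vector $y\otimes u'$ of the decomposition for $j=1$ is the vector $J(y\otimes y')\otimes u$ of the decomposition for $j=2$. So $\psi$ acts on the first factor of this summand by
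$$x(z)=J_{M'\otimes V,V}(\Lambda)\,(x\otimes1)\,J_{M\otimes V,V}(\Lambda)^{-1}.$$
On the same factor $T_1$ acts by $1\otimes\check R$, and the diagonal blocks of $X^{\varepsilon_1}$ act by $X\otimes1$.

Every $N^{k-2}_\beta$ with $\beta\in Q_d$ is nonzero. So the first relation of (3.1) is a system of linear equations for $x$, imposed on all weights $\ge\gamma+2\nu$. Its coefficients are rational in $z$, and $x(\infty)=x\otimes1$ by Lemma 2.12. By (2.8), for large $k$ we have $\dim Z_k\le\dim Z_\infty$. Here $Z_\infty$ is the space of those $x$ for which
$$\begin{pmatrix}X&x\\0&X\end{pmatrix}$$
satisfies (4.1) with $W=\tau M'\oplus\tau M$.

By (3.9), Proposition 4.3 applies to this operator. The operators $e_i$ and $f_i$ are block triangular, with diagonal blocks $E_i$ and $F_i$. Their off-diagonal blocks depend linearly on $x$. The diagonal blocks of each $n_i$ vanish, and by Proposition 4.3(c) its off-diagonal block lies in $H_i(M,M')$. This defines a linear map
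$$Z_\infty\longrightarrow\bigoplus_{i=0}^nH_i(M,M').$$

Suppose $x$ is in its kernel. By Proposition 4.3(b) and Lemma 2.6, the $e_i$ and $f_i$ make $W$ an $A$-module which is an extension of $\tau M$ by $\tau M'$. By Proposition 4.3(a) this module structure determines $x$. The space of such structures on $W$ has dimension $\dim\operatorname{Ext}^1_A(\tau M,\tau M')+b$. This proves the inequality. ∎

For a Verma module and a dual Verma module we can construct all the extensions which this bound allows.

**Proposition 5.3.** *For large $k$ and all $\mu,\mu'\in\Gamma$, every exact sequence*
$$0\to F(M(\mu')^\vee)\to N\to F(M(\mu))\to0$$
*in $\mathcal C_k$ splits.*

*Proof.* Let $I=\{i\mid0\le i\le n,\ \mu\ge\gamma+\alpha_i\}$. The space $H_i(M(\mu),M(\mu')^\vee)$ is zero if $i\notin I$. If $i\in I$, an element of it is determined by the image of the highest weight vector. This image is singular, and the singular vectors of $M(\mu')^\vee$ form one line, of weight $\mu'$. So Lemma 2.7 and Proposition 5.2 give
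$$\dim\operatorname{Ext}^1_{\rm sp}(F(M(\mu)),F(M(\mu')^\vee))\le\delta_{\mu\mu'}|I|.$$
We may therefore assume that $\mu'=\mu$.

Let $R=\mathbb C[t]/(t^2)$ and let $(\xi,\sigma)\in\mathfrak h^*\oplus\mathbb C$. Let $\tilde M$ be the Verma module over $R$ with highest weight vector $m$ of weight $\mu+t\xi$. Let $\tilde F$ be the space of singular vectors of weight $\lambda+t\xi$ in $\tilde M\otimes V^{\otimes k}$. Let $\tilde{\mathcal B}_k$ act on $\tilde F$ as before, except that the action of $X^{\varepsilon_1}$ is multiplied by $1+t\sigma$.

Formulas (2.2) and (2.3) and the proof of Lemma 2.9 hold over $R$. So $\tilde F$ has a decomposition as in (3.2) with $j=0$, and it is a self-extension of $F(M(\mu))$ which splits over $\mathcal B_k$. Push it out along the canonical map $\varphi\colon F(M(\mu))\to F(M(\mu)^\vee)$. This gives an extension $N(\xi,\sigma)$ whose class in $\operatorname{Ext}^1_{\rm sp}$ depends linearly on $(\xi,\sigma)$.

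Let $i\in I$ and choose $0\ne u\in N^{k-1}_{\mu-\gamma-\alpha_i}$. Then $y=m\otimes u$ is singular of weight $\lambda-\nu+\alpha_i+t\xi$. Define $w\in\tilde F$ by
$$w=y\otimes v_0\quad\text{if }i=0,\qquad w=y\otimes v_i+\theta\,F_iy\otimes v_0\quad\text{if }i\ge1.$$
Here $\theta\in R$ is chosen so that $E_iw=0$. This is possible because $E_iF_iy$ is an invertible multiple of $y$ for large $k$. By (2.3),
$$X^{\varepsilon_k}w=\omega(1+ts_i)w,\qquad\text{where}\quad\omega=q^{c(\lambda)-c(\lambda-\nu+\alpha_i)-c(\nu)},\quad s_i=\sigma+h\langle\xi,\nu-\alpha_i\rangle.$$

Let $\bar w$ be the reduction of $w$ modulo $t$. It has the component $m\otimes u\otimes v_i$, so $\varphi(\bar w)\ne0$. In $N(\xi,\sigma)$ we have
$$(X^{\varepsilon_k}-\omega)w=\omega s_i\,\varphi(\bar w)\qquad\text{and}\qquad(X^{\varepsilon_k}-\omega)^2w=0.$$
So if $X^{\varepsilon_k}$ is diagonalizable on $N(\xi,\sigma)$, then $s_i=0$ for all $i\in I$.

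The linear forms $s_i$, $i\in I$, on $\mathfrak h^*\oplus\mathbb C$ are independent. By Lemma 5.1 their common kernel contains the kernel of $(\xi,\sigma)\mapsto[N(\xi,\sigma)]$. Since $\dim\operatorname{Ext}^1_{\rm sp}\le|I|$, this map is surjective and the two kernels are equal. Thus the given extension is some $N(\xi,\sigma)$. It lies in $\mathcal C_k$, so all $s_i$ vanish, and it splits. ∎

**Theorem 5.4.** *Let $\nu$ be separated, $\gamma\in\mathfrak h^*$ and $d\ge0$. For large $k$, the functor $F_{k\nu+\gamma}$ induces an equivalence from*
$$\mathcal O_d\big/\{M\mid M_{\ge\gamma}=0\}\;\cong\;A\text{-mod}$$
*onto a Serre subcategory of $\mathcal C_k$. The simple objects of this subcategory are the pairwise nonisomorphic modules $\mathcal L^{\lambda/\mu}$, $\mu\in\Gamma$.*

*Proof.* By Theorem 3.10 and Lemma 5.1, only closure under extensions remains to be proved. The category $\mathcal C_k$ is abelian, since it is closed under finite direct sums and subquotients. The module $F(P)$ is filtered by modules $F(M(\mu))$ with $\mu\in\Gamma$. So Proposition 5.3 gives $\operatorname{Ext}^1_{\mathcal C_k}(F(P),F(M(\mu')^\vee))=0$ for all $\mu'\in\Gamma$.

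The module $L(\mu')$ is a submodule of $M(\mu')^\vee$. Since $F$ is full on $A$-mod and $\tau P$ is projective, every map from $F(P)$ to $F(M(\mu')^\vee/L(\mu'))$ lifts to $F(M(\mu')^\vee)$. The long exact sequence gives $\operatorname{Ext}^1_{\mathcal C_k}(F(P),\mathcal L^{\lambda/\mu'})=0$.

Thus $F(P)$ is projective in the Serre subcategory of $\mathcal C_k$ generated by the $\mathcal L^{\lambda/\mu'}$, and it maps onto each of them. Every object of this subcategory is therefore a quotient of a direct sum of copies of $F(P)$. By Theorem 3.10 it lies in the image of $F$. ∎

*Proof of Theorem 1.1.* Choose $d$ so that $\Gamma$ contains the highest weights of all simple modules in $\mathcal O_\chi$. Then $\mathcal O_\chi$ is a direct summand of $\mathcal O_d$, and $\tau$ kills none of its nonzero objects. So $\tau$ identifies $\mathcal O_\chi$ with a direct summand of $A$-mod. Now apply Theorem 5.4. ∎

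## 6. Examples

### *Decomposition numbers in all types*

If $\mathfrak g$ is simply laced, then $\nu=\omega_1+2\omega_2+\cdots+n\omega_n$ is separated. In types $B_2$ and $G_2$ the weight $\rho$ is separated. In type $F_4$, with $\alpha_1,\alpha_2$ long, one may take $\nu=\omega_1+2\omega_2+\omega_3+3\omega_4$.

**Corollary 6.1.** *In the setting of Theorem 1.1, let $L(\mu)$ and $L(\mu')$ be simple modules in $\mathcal O_\chi$.*

- (a) *The module $\mathcal L^{\lambda/\mu}$ is simple, and it is isomorphic to $\mathcal L^{\lambda/\mu'}$ only if $\mu=\mu'$.*
- (b) *The submodule lattices of $M(\mu)$ and $\mathcal M^{\lambda/\mu}$ are isomorphic. In particular their radical and socle filtrations correspond, and $[\mathcal M^{\lambda/\mu}:\mathcal L^{\lambda/\mu'}]=[M(\mu):L(\mu')]$.*
- (c) $\operatorname{Ext}^1_{\mathcal C_k}(F_\lambda(M),F_\lambda(M'))\cong\operatorname{Ext}^1_{\mathcal O}(M,M')$ *for all $M,M'\in\mathcal O_\chi$.*

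*Proof.* Each statement holds for any equivalence onto a Serre subcategory. ∎

Suppose that $q$ is transcendental and $\mu$ is dominant integral. Write $w\circ\mu=w(\mu+\rho)-\rho$ and take $\gamma=w_0\circ\mu$, where $w_0$ is the longest element of the Weyl group. The multiplicities in this block are those of the classical category $\mathcal O$ [AM, §6]. So for large $k$ the Jordan–Hölder multiplicities of the braid group modules are
$$[\mathcal M^{\lambda/w\circ\mu}:\mathcal L^{\lambda/y\circ\mu}]=P_{wy}(1),$$
where $P_{wy}$ is the Kazhdan–Lusztig polynomial of the Weyl group of $\mathfrak g$. This includes types $F_4$ and $E_8$.

### *Burau representations and the hypothesis on $\nu$*

The modules of height one show why separated weights are needed.

**Proposition 6.2.** *Let $\nu$ be a dominant integral weight which is not separated. Then there is a weight $\gamma$ such that, for every $k$, the functor $F_{k\nu+\gamma}$ either kills some $L(\gamma+\alpha_i)$, or sends $L(\gamma+\alpha_i)$ and $L(\gamma+\alpha_j)$ to isomorphic modules for some $i\neq j$.*

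*Proof.* Let $m$ be the highest weight vector of $L(\gamma+\alpha_i)$.

Suppose $\ell_i=0$, and choose $\gamma$ with $\langle\gamma+\alpha_i,\alpha_i\rangle=1$. Then $F_iv_0=0$, so the weight $k\nu+\gamma$ space of $L(\gamma+\alpha_i)\otimes V^{\otimes k}$ is spanned by $F_im\otimes v_0^{\otimes k}$. This vector is not singular, so the functor kills $L(\gamma+\alpha_i)$.

Suppose $\ell_i=\ell_j>0$ with $i\ne j$. Choose $\gamma$ with $\langle\gamma+\alpha_i,\alpha_i\rangle=\langle\gamma+\alpha_j,\alpha_j\rangle=0$. Then $F_im=0$, and the image of $L(\gamma+\alpha_i)$ is $m\otimes N^k_{\alpha_i}$. The element $X^{\varepsilon_1}$ acts on it by the scalar $q^{2\langle\gamma,\nu\rangle+2\ell_i}$.

The space $V^k_{\alpha_i}$ has a basis of tensors with $v_i$ in one position and $v_0$ in the others. In these coordinates $N^k_{\alpha_i}$ is the hyperplane $\sum_{s}q^{s\ell_i}x_s=0$. By (2.4), the operator $q^{-\langle\nu,\nu\rangle}\check R$ fixes $v_0\otimes v_0$ and acts by the Burau matrix
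$$v_i\otimes v_0\mapsto q^{-\ell_i}v_0\otimes v_i,\qquad v_0\otimes v_i\mapsto q^{-\ell_i}v_i\otimes v_0+(1-q^{-2\ell_i})\,v_0\otimes v_i.$$
All these formulas depend on $i$ only through $\ell_i$. So $L(\gamma+\alpha_i)$ and $L(\gamma+\alpha_j)$ have isomorphic images. ∎
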